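\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}

\title{Scattering from Locally Perturbed Periodic Layers\\ without the Bloch-Floquet Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Helmholtz equation in a locally perturbed periodic layer in $\R^d$, $d=2,3$, whose refractive index is merely bounded and has to absorb only on a small ball in each cell. Konschin and Lechleiter proved that this problem is uniquely solvable by passing to a family of quasi-periodic problems. We give a short direct proof. Rellich's theorem and unique continuation yield an inequality on one cell that requires no boundary condition, and the sum of this inequality over the cells yields the a priori bound on the whole layer. Afterward, we give short proofs of the two uniqueness theorems of the same authors for the inverse problem.
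\end{abstract}

\section{Introduction}

Detecting a defect in a periodic material from scattered waves requires a well-posed model for the waves in the damaged structure. If both the medium and the field are (quasi-)periodic, the model lives on a single cell and Fredholm theory applies (see, e.g., \cite{BS94}). A defect or a non-periodic source leads to a problem on an unbounded strip. There $H^1$ is not compactly embedded in $L^2$, and uniqueness no longer implies existence. For a layer without absorption one also has to account for guided waves in the radiation condition (see, e.g., \cite{Kir22}).

In this paper, we treat the problem
\[
  \Delta u+k^2n^2u=-f \quad\text{in } \{x_d>0\},
  \qquad u=0\quad\text{on }\{x_d=0\},
\]
where $n^2$ is a local perturbation of a bounded periodic function that absorbs on an open set. Its unique solvability is the basic result of Konschin and Lechleiter \cite[Theorem~1]{KL19}. Their proof transforms the problem, including its nonlocal boundary operator, by the Bloch-Floquet transform. It then solves each quasi-periodic problem by Fredholm theory, shows that the solution operators depend continuously on the quasi-periodicity, and adds the defect by a second Fredholm argument. The same strategy is used for Maxwell's equations in \cite{Kon19}.

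We replace all of these steps by one inequality on one cell (Lemma~\ref{lem:cell}). It bounds the $L^2$-norm of an arbitrary function by a small multiple of its $H^1$-norm, its residual in the Helmholtz equation, and the energy absorbed in the cell. Since it asks for no boundary condition, it can be summed over all cells, and the cell containing the defect is treated like any other. Besides basic facts on Hilbert and Sobolev spaces, we use only Rellich's compactness theorem and the classical unique continuation principle, both of which are also used in \cite{KL19}.

The ideas behind the argument have a history. Lemma~\ref{lem:cell} is a variant of Ehrling's lemma \cite{Ehr54}, and its proof is the compactness-uniqueness argument familiar from control theory (see, e.g., \cite{BLR92}). Deriving existence on a strip from an a priori bound and the symmetry of the form follows Chandler-Wilde and Monk \cite{CM05}. The closest estimates we know concern equations in the whole space or in large cubes. Burq and Joly \cite[Section~4]{BJ16} obtain a fixed-frequency resolvent bound for damping on a network of balls from a global Carleman estimate (see also \cite{LM16}). Rojas-Molina and Veseli\'c \cite{RV13} and Tautenhahn and Veseli\'c \cite{TV15} sum quantitative unique continuation estimates over cubes. These methods give information on the constants, which ours does not. Our observation is that a purely qualitative inequality on one cell is enough for the layer problem, and that it needs no estimate near the nonlocal boundary.

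In Section~\ref{sec:form} we state the problem and the theorem. Section~\ref{sec:cell} contains the inequality on one cell, and Section~\ref{sec:proof} the proof of the theorem. Section~\ref{sec:inv} is a supplement on the inverse problem and is not needed for the main result.

\section{Direct Scattering Problem}

\subsection{Formulation of the problem}\label{sec:form}

Let $d\in\{2,3\}$, $k>0$ and $R>R_0>0$. For $j\in\Z^{d-1}$ we write
\begin{align*}
  \Omega^R&:=\R^{d-1}\times(0,R), &
  \Omega_j^R&:=\big(2\pi j+(-\pi,\pi)^{d-1}\big)\times(0,R),\\
  \Gamma^R&:=\R^{d-1}\times\{R\}, &
  \Gamma_0^R&:=(-\pi,\pi)^{d-1}\times\{R\}.
\end{align*}
The refractive index is $n^2=n_p^2+q$. Here $n_p^2\in L^\infty(\R^{d-1}\times(0,\infty))$ is $2\pi$-periodic in $x_1,\dots,x_{d-1}$ and equals $1$ for $x_d>R_0$, while $q\in L^\infty$ vanishes outside $\Omega_0^R$. Let $X$ be the space of functions in $H^1(\Omega^R)$ with zero trace on $\{x_d=0\}$. We denote its $H^1$-inner product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$.

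The radiation condition is expressed by the Dirichlet-to-Neumann operator $T$ on $\Gamma^R$. If $\hat u$ is the unitary Fourier transform of the trace $u|_{\Gamma^R}$, then
\[
  \langle Tu,v\rangle:=\int_{\R^{d-1}}\ii\beta(\xi)\,\hat u(\xi)\,\overline{\hat v(\xi)}\dd\xi,
  \qquad
  \beta(\xi):=\sqrt{k^2-|\xi|^2}\in[0,\infty)\cup\ii[0,\infty).
\]
By the trace theorem, the sesquilinear form
\[
  a_q(u,v):=\int_{\Omega^R}\big(\nabla u\cdot\nabla\overline v-k^2n^2u\overline v\big)\dd x-\langle Tu,v\rangle
\]
is bounded on $X\times X$. Since $\beta$ is even, the substitution $\xi\mapsto-\xi$ shows that
\begin{equation}\label{eq:sym}
  a_q(u,v)=a_q(\overline v,\overline u)\qquad\text{for all }u,v\in X.
\end{equation}

\begin{problem}\label{prob}
Given $f\in L^2(\Omega^R)$, find $u\in X$ with $a_q(u,v)=\int_{\Omega^R}f\overline v\dd x$ for all $v\in X$.
\end{problem}

\begin{assumption}\label{ass}
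We have $\Im n_p^2\ge0$ and $\Im q\ge0$, and $\Im n_p^2>0$ almost everywhere on some non-empty open set.
\end{assumption}

By periodicity, we may take this open set to be a ball in $\Omega_0^R$. The problem and the assumption are those of \cite{KL19}, and the main result is the following.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Then the bounded operator $A_q:X\to X$ defined by $(A_qu,v)=a_q(u,v)$ has a bounded inverse. In particular, Problem~\ref{prob} has exactly one solution for every $f\in L^2(\Omega^R)$, and this solution depends continuously on $f$.
\end{theorem}

We prepare the proof by looking at a single cell.

\subsection{An inequality on one cell}\label{sec:cell}

We recall the classical unique continuation principle \cite[Theorem~XIII.63]{RS78}.

\begin{proposition}\label{prop:ucp}
Let $G\subseteq\R^d$ be open and connected, let $V\in L^\infty(G)$, and let $u\in L^2(G)$ solve $\Delta u+Vu=0$ in the sense of distributions. If $u$ vanishes on a non-empty open subset of $G$, then $u=0$.
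\end{proposition}

The reference assumes $u\in H^2_{\mathrm{loc}}$ and $|\Delta u|\le c|u|$ in $G$, which holds here by interior regularity. In the next lemma, $H^{-1}(D)$ is the dual of $H^1_0(D)$ with respect to the full $H^1$-norm.

\begin{lemma}\label{lem:cell}
Let $D\subset\R^d$ be an open bounded box. Let $V\in L^\infty(D)$ satisfy $\Im V\ge0$ in $D$ and $\Im V>0$ almost everywhere on a ball $B\subseteq D$. Then for every $\varepsilon>0$ there is a $C>0$ such that all $u\in H^1(D)$ satisfy
\begin{equation}\label{eq:cell}
  \|u\|_{L^2(D)}^2\le\varepsilon\|u\|_{H^1(D)}^2
  +C\Big(\|\Delta u+Vu\|_{H^{-1}(D)}^2+\int_D(\Im V)|u|^2\dd x\Big).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for some $\varepsilon>0$ and every $m\in\N$ there is a $u_m$ with $\|u_m\|_{L^2(D)}=1$ and
\[
  \varepsilon\|u_m\|_{H^1(D)}^2
  +m\Big(\|\Delta u_m+Vu_m\|_{H^{-1}(D)}^2+\int_D(\Im V)|u_m|^2\dd x\Big)<1 .
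\]
The sequence is bounded in $H^1(D)$. By Rellich's theorem, a subsequence converges in $L^2(D)$ to some $u$ with $\|u\|_{L^2(D)}=1$. Both terms in the bracket tend to zero, so $\Delta u+Vu=0$ in the sense of distributions and $\int_D(\Im V)|u|^2\dd x=0$. Hence $u$ vanishes on $B$, and Proposition~\ref{prop:ucp} gives $u=0$, a contradiction.
\end{proof}

\subsection{The locally perturbed periodic layer}\label{sec:proof}

It remains to add up the cells.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A:=A_q$, $V:=k^2n^2$ and $M:=1+\|V\|_{L^\infty(\Omega^R)}$, and let $u\in X$. We have $\Re(\ii\beta)\le0\le\Im(\ii\beta)$ and $|a_q(u,u)|\le\|Au\|\,\|u\|$. Taking the real and the imaginary part of $a_q(u,u)$ therefore gives
\begin{equation}\label{eq:energy}
  \|u\|^2\le\|Au\|\,\|u\|+M\|u\|_{L^2(\Omega^R)}^2,
  \qquad
  \int_{\Omega^R}(\Im V)|u|^2\dd x\le\|Au\|\,\|u\|.
\end{equation}
A function $\phi\in H^1_0(\Omega_j^R)$, extended by zero, lies in $X$ and has zero trace on $\Gamma^R$. Thus $\int_{\Omega_j^R}(\nabla u\cdot\nabla\overline\phi-Vu\overline\phi)\dd x=(Au,\phi)$, and consequently
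\begin{equation}\label{eq:res}
  \|\Delta u+Vu\|_{H^{-1}(\Omega_j^R)}\le\|Au\|_{H^1(\Omega_j^R)} .
\end{equation}

Up to translation, the restriction of $V$ to a cell is one of only two functions, $k^2n_p^2$ or $k^2(n_p^2+q)$ on $\Omega_0^R$. By Assumption~\ref{ass}, Lemma~\ref{lem:cell} applies to both. Hence \eqref{eq:cell} holds on every cell with $\varepsilon=1/(2M)$ and the same constant $C$. Summing over the cells, and using \eqref{eq:res} and the second inequality in \eqref{eq:energy}, we get
\[
  \|u\|_{L^2(\Omega^R)}^2\le\frac1{2M}\|u\|^2+C\big(\|Au\|^2+\|Au\|\,\|u\|\big).
\]
We insert this into the first inequality in \eqref{eq:energy} and find
\[
  \tfrac12\|u\|^2\le(1+MC)\|Au\|\,\|u\|+MC\|Au\|^2 .
\]
By Young's inequality, $\|u\|\le c\|Au\|$ with $c^2=4(1+MC)^2+4MC$.

Thus $A$ is injective and has closed range. If $v$ is orthogonal to the range, then \eqref{eq:sym} gives $a_q(\overline v,\overline u)=0$ for all $u\in X$, so $A\overline v=0$ and $v=0$. Hence $A$ is bijective and $\|A^{-1}\|\le c$. Finally, Problem~\ref{prob} is the equation $Au=g$, where $g\in X$ is the Riesz representative of $v\mapsto\int_{\Omega^R}f\overline v\dd x$.
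\end{proof}

\begin{remark}
The perturbation need not be local. In Lemma~\ref{lem:cell}, one constant serves for all $V$ with $\|V\|_{L^\infty(D)}\le K$ and $\Im V\ge\sigma$, where $K$ is fixed and $\sigma\ge0$ is a fixed bounded function that is positive on $B$. Indeed, let $V=V_m$ vary in its proof and pass to a further subsequence with $V_m\to V$ weakly-$*$ in $L^\infty(D)$. Then $V_mu_m\to Vu$ weakly in $L^2(D)$ and $\int_D\sigma|u|^2\dd x=0$, which gives the same contradiction. With $\sigma=k^2\Im n_p^2$, the proof above shows that Theorem~\ref{thm:main} holds for every $q\in L^\infty(\Omega^R)$ with $\Im q\ge0$.
\end{remark}

\section{The Inverse Problem}\label{sec:inv}

Let $D:=\Omega_0^{R_0}$, and extend functions on $D$ by zero. Since $H^1(D)\subset L^4(D)$, the form $a_q$ is bounded and satisfies \eqref{eq:sym} for every $q\in L^2(D)$. Let $Q$ be the set of those $q\in L^2(D)$ for which $A_q$ is invertible. By Theorem~\ref{thm:main} and the Neumann series, under Assumption~\ref{ass} it contains an $L^2$-ball around each $q_0\in L^\infty(D)$ with $\Im q_0\ge0$. The union of such balls is the parameter set of \cite{KL19}. For $q\in Q$ and $f\in L^2(D)$, let $u$ solve Problem~\ref{prob}, and define the measurements
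\[
  \Lambda_qf:=u|_{\Omega_0^R},\qquad \mathcal S_qf:=u|_{\Gamma_0^R}.
\]

\begin{theorem}\label{thm:inv}
Let $q_1,q_2\in Q$.
\begin{enumerate}
\item[(i)] If $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$.
\item[(ii)] If $q_1,q_2$ are bounded and continuous on $D$ and $\mathcal S_{q_1}=\mathcal S_{q_2}$, then $q_1=q_2$.
\end{enumerate}
\end{theorem}

Part (i) is the first uniqueness theorem of \cite[Section~3.1]{KL19}. Part (ii) contains the second one, which assumes $d=3$, $C^2$-coefficients and data on all of $\Gamma^R$, and is approached there by complex geometrical optics. A standard reciprocity argument suffices because the measurement operators admit sources anywhere in $D$, including the support of the defect.

\begin{proof}
Put $p:=k^2(q_2-q_1)$. For $\phi\in C_0^\infty(D)$, choose $f:=-\Delta\phi-k^2(n_p^2+q_1)\phi\in L^2(D)$. The solution for $q_1$ is then $\phi$ itself. If we write the solution for $q_2$ as $\phi+w$, then
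\begin{equation}\label{eq:diff}
  a_{q_2}(w,v)=a_{q_1}(\phi,v)-a_{q_2}(\phi,v)=\int_Dp\,\phi\,\overline v\dd x\qquad\text{for all }v\in X.
\end{equation}

(i) Here $w=0$ on $D$. Testing \eqref{eq:diff} with $v\in C_0^\infty(D)$ gives $p\phi=0$. As $\phi$ is arbitrary, $p=0$.

(ii) Here $w=0$ on $\Gamma_0^R$. Let $z\in X$ solve $a_{q_2}(z,v)=\int_{\Gamma_0^R}\overline v\dd S$ for all $v\in X$. Then $z\ne0$ and $\Delta z+k^2(n_p^2+q_2)z=0$ in $\Omega^R$. By \eqref{eq:sym} and \eqref{eq:diff},
\[
  0=\int_{\Gamma_0^R}w\dd S=a_{q_2}(z,\overline w)=a_{q_2}(w,\overline z)=\int_Dp\,\phi\,z\dd x .
\]
As $\phi$ is arbitrary, $z$ vanishes on the open set $\{x\in D:p(x)\ne0\}$. Since $z\neq0$, this set is empty by Proposition~\ref{prop:ucp}.
\end{proof}

\end{document}
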